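\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\sph}{{\mathbb{S}^{d-1}}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
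\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[The exact class in the relative trace formula]{The exact function class in the relative trace formula for obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For several obstacles in $\R^d$, $d\geq 2$, let $D_f$ be the operator obtained from $f(\Delta^{1/2})$, with Dirichlet conditions on all obstacles, by subtracting the free operator and the contributions of the individual obstacles. Hanisch, Strohmaier and Waters proved that $D_f$ is trace-class if the obstacles are smooth and $f$ is holomorphic in a sector and vanishes to positive order at zero. We find the necessary and sufficient condition. The operator $D_f$ is trace-class for all smooth configurations with separation greater than $\delta$ if and only if, for every $T>\delta$, $f$ is the sum of a function in a weighted Besov space $B^1_{1,1}$ and a function with Fourier transform supported in $[-T,T]$. The same Besov space is the exact class for the Birman--Krein formula. Under a slightly stronger condition at high energy the relative trace formula holds for arbitrary compact obstacles. This covers all classical symbols, and the powers $\Delta^s$ in the optimal range of $s$.
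\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let $K\subset\R^d$ be a compact set, which we call an obstacle. We denote by $\Delta_K$ the non-negative Laplacian with form domain $H^1_0(\R^d\setminus K)$ and put $P_K=\Delta_K^{1/2}$. Functions of $P_K$ are extended by zero on $L^2(K)$, and the index $0$ refers to the empty obstacle. We call $K$ \emph{smooth} if it is a finite disjoint union of closed smooth hypersurfaces and compact domains with smooth boundary. For smooth $K$ and an even Schwartz function $f$ one has the Birman--Krein formula \cite{BK,JK}
\begin{equation}\label{BK}
 \Tr\big(f(P_K)-f(P_0)\big)=-\int_0^\infty f'(\lambda)\,\xi_K(\lambda)\,d\lambda ,
\end{equation}
where $\xi_K$ is the spectral shift function.

Hanisch, Strohmaier and Waters \cite{HSW} showed that no decay of $f$ is needed if $K$ is a disjoint union of obstacles $K_1,\dots,K_N$ and one considers
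\[
 D_f=f(P_K)-f(P_0)-\sum_{j=1}^N\big(f(P_{K_j})-f(P_0)\big).
\]
In their work the $K_j$ bound smooth domains with connected common exterior. The function $f$ is holomorphic and of subexponential growth in a sector around the positive axis, polynomially bounded on that axis, and $O(|\lambda|^\alpha)$ at zero for some $\alpha>0$. They prove that $D_f$ is trace-class and compute its trace from a determinant $\Xi$ of single layer operators. Fang and Strohmaier \cite{FS} related $\Xi$ to the wave trace by finite propagation speed, and Strohmaier and Waters \cite{SW} treated Maxwell's equations. Hofmann and Strohmaier \cite{HS} extended the formula for powers $\Delta^s$, $\Re s>0$, to Lipschitz domains and to Neumann and transmission conditions. In all these papers the functions beyond the reach of \eqref{BK} are holomorphic, and only sufficient conditions are given.

Functions of low regularity have been studied for Schr\"odinger operators. Frank and Pushnitski \cite{FP} proved that $f(\Delta_0+V)-f(\Delta_0)$ is trace-class if $V$ decays suitably and $f\in B^1_{1,1}$ has compact support in $(0,\infty)$. They combine Dyn'kin's description of Besov spaces with the limiting absorption principle. We use Dyn'kin's theorem in the same way. However, the behaviour at zero and at infinity is essential for us, and at high energy the limiting absorption bounds are exponentially large for strongly trapping obstacles.

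\subsection{Setting}

A \emph{configuration} is a family of $N\geq2$ pairwise disjoint compact sets $K_j$. Its union is $K$ and its \emph{separation} is $\delta_K=\min_{j\neq k}\dist(K_j,K_k)$. A continuous function $f$ on $(0,\infty)$ is called \emph{admissible} if
\begin{equation}\label{adm}
 |f(\lambda)|\leq C(\lambda^{-a}+\lambda^m)\qquad\text{for some } 0\leq a<d/2,\ m\geq0 .
\end{equation}
We always extend $f$ as an even function. Condition \eqref{adm} ensures that $D_f$ is defined on $C_c^\infty(\R^d\setminus\partial K)$. We say that $D_f$ is trace-class if it has a trace-class extension to $L^2(\R^d)$.

We write $B^s=B^s_{1,1}(\R)$, see Appendix \ref{appB}, and use the weight
\[
 w(\lambda)=\begin{cases}\lambda^{d-1},&\lambda\geq1,\\ \lambda^{d-2},&0<\lambda\leq1,\ d\geq3,\\ 1/\log(e/\lambda),&0<\lambda\leq1,\ d=2.\end{cases}
\]
Fix $\varphi\in C_c^\infty((\frac14,4))$ with $\varphi=1$ on $[\frac12,2]$, and $\varphi_\infty\in C^\infty(\R)$ with $\varphi_\infty=0$ on $(-\infty,\frac12]$ and $\varphi_\infty=1$ on $[1,\infty)$. For $k\geq0$ let
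\[
 [f]_k=\big\|\varphi\cdot\big(f(2^{-k}\,\cdot\,)-f(2^{-k})\big)\big\|_{B^1}.
\]

\begin{definition}
The space $\cB^s_p$ consists of the admissible functions with $\lambda^p\varphi_\infty f\in B^s$ and
\begin{equation}\label{low}
 \sum_{k\geq0}w(2^{-k})\,[f]_k<\infty .
\end{equation}
We put $\cB=\cB^1_{d-1}$. The space $\cE_T$ consists of the even polynomially bounded functions whose Fourier transform is supported in $[-T,T]$.
\end{definition}

For example, \eqref{low} holds if $\int_0^4(|f'|+\lambda|f''|)\,w\,d\lambda<\infty$.

\subsection{Main results}

Our main theorem identifies the functions for which the trace-class theorem of \cite{HSW} is true.

\begin{theorem}\label{main}
Let $\delta\geq0$ and let $f$ be admissible. The following are equivalent.
\begin{enumerate}
\item $D_f$ is trace-class for every configuration of smooth obstacles with $\delta_K>\delta$.
\item $D_f$ is trace-class for every configuration of unit spheres with $\delta_K>\delta$.
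\item $f\in\cB+\cE_T$ for every $T>\delta$.
\end{enumerate}
\end{theorem}

The configurations in (2) belong to the class considered in \cite{HSW}, so the condition is also necessary in that setting. The corresponding statement for one obstacle shows that the summand $\cE_T$ is exactly what the relative construction gains.

\begin{theorem}\label{single}
For admissible $f$ the following are equivalent: $f(P_K)-f(P_0)$ is trace-class for every smooth $K$; it is trace-class for the closed unit ball; $f\in\cB$.
\end{theorem}

Regularity of the obstacles can be traded for one power of $\lambda$, or for an arbitrarily small amount of smoothness of $f$. In the next theorem $Q_z$ is the single layer operator of $K$ and $\tQ_z$ is its diagonal part. They are defined for arbitrary compact sets in Sections \ref{layer} and \ref{multi}.

\begin{theorem}\label{rough}
Consider any configuration of compact sets. Let $f=f_1+f_2$ with $f_2\in\cE_T$ and $T<\delta_K$. Then $D_f$ is trace-class in each of the following cases:
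\begin{enumerate}
\item[(a)] the obstacles are smooth and $f_1\in\cB$;
\item[(b)] $f_1\in\cB^1_d$;
\item[(c)] $f_1\in\cB^{1+\eps}_{d-1}$ for some $\eps>0$.
\end{enumerate}
In cases (a) and (b) we have, with an absolutely convergent integral,
\begin{equation}\label{trace}
 \Tr D_f=-\int_0^\infty f_1'(\lambda)\,\xi_\rel(\lambda)\,d\lambda,\qquad \xi_\rel=\xi_K-\sum_j\xi_{K_j}.
\end{equation}
The function $\Xi(z)=\log\det(\tQ_z^{-1}Q_z)$ is holomorphic for $\Im z>0$, and $\Im\Xi(\lambda+i0)=-\pi\xi_\rel(\lambda)$ as distributions on $(0,\infty)$.
\end{theorem}

If $\partial K$ has positive measure, the domain of $D_f$ is not dense. The extension meant in Theorem \ref{rough} is then the closure of $D_{f_1}$ from $L^1\cap L^2$. It does not depend on the decomposition of $f$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Suppose $f$ is admissible, satisfies \eqref{low}, and is locally in $B^1$ on $(0,\infty)$. Suppose also that for large $\lambda$ it is smooth with $|f^{(j)}(\lambda)|\leq C_j\lambda^{m-\rho j}$ for some $\rho>0$ and all $j$. Then $D_f$ is trace-class for every configuration of compact sets.
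\item Let $f(\lambda)=\lambda^{2s}$ with $s\neq0$ and $\Re s>-d/4$. Then $D_f$ is trace-class for every configuration if and only if $\Re s>1-d/2$. In this range the trace is holomorphic in $s$, and for $\Re s>0$
\begin{equation}\label{powers}
 \Tr D_f=\frac{2s}{\pi}\sin(\pi s)\int_0^\infty\kappa^{2s-1}\,\Xi(i\kappa)\,d\kappa .
\end{equation}
\end{enumerate}
\end{corollary}

The restriction $\Re s>-d/4$ is precisely the condition for $\Delta_0^s$ to be defined on $C_c^\infty(\R^d)$. Two questions remain open. We do not know whether $f_1\in\cB$ suffices for arbitrary compact sets. Also, our necessary condition concerns the totality of configurations, and we do not characterise the functions that work for one given configuration.

Sufficiency rests on a trace norm bound for the resolvent difference that is insensitive to trapping (Lemma \ref{highres}). For necessity we compress $D_f$ to incoming and outgoing states. This produces a Hankel form whose symbol is $f$ times the relative scattering amplitude. For a cluster of many spheres the corona theorem allows us to divide by that amplitude.

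\subsection{Applications in physics}

For $s=\frac12$, formula \eqref{powers} gives twice the Casimir energy of the massless scalar field. It now applies to screens, cusps and fractals. At inverse temperature $\beta$ the free energy corresponds to $f(\lambda)=\beta^{-1}\log(2\sinh(\beta\lambda/2))$, which is singular at zero. This function satisfies \eqref{low} exactly when $d\geq3$. The relative free energy operator is therefore always trace-class if $d\geq3$, and fails to be so for some configuration of circles if $d=2$.

\section{Layer potentials}\label{layer}

Throughout, $z=x+iy$ lies in the open upper half plane $\C_+$, points of $\R^d$ are denoted by $q$, and $\Ball_r$ is the open ball of radius $r$ about the origin. The pairing $(u,v)$ is bilinear and ${}^t$ is the corresponding transpose. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The resolvent $R_K(z)=(P_K^2-z^2)^{-1}$ satisfies
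\begin{equation}\label{res}
 \|R_K(z)\|\leq\frac1{|z|y},\qquad R_K(z)=\frac iz\int_0^\infty e^{izt}\cos(tP_K)\,dt .
\end{equation}
For every compact $K$, the operator $\cos(tP_K)$ propagates supports with speed at most one, and the heat kernel of $\Delta_K$ lies between zero and the free heat kernel. The latter gives $\|1_{[0,\kappa]}(P_K)u\|\leq C\kappa^{d/2}\|u\|_{L^1}$. Summing over dyadic $\kappa$, we obtain for admissible $f$ and some $n$
\begin{equation}\label{dom}
 \|f(P_K)u\|\leq C(\|u\|_{L^1}+\|u\|_{H^n})\qquad\text{if $u$ vanishes near }\partial K .
\end{equation}
If $f$ is bounded at infinity, then $f(P_K)$ is defined on all of $L^1\cap L^2$.

As in \cite{CCC}, we let layer operators act on the space $\cH_K$ of distributions in $H^{-1}(\R^d)$ supported in $K$. This is the annihilator of $H^1_0(\R^d\setminus K)$. Let $\gamma:H^1_{\mathrm{loc}}\to\cH_K'$ be the restriction map, so that $\gamma^t$ is the inclusion, and put
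\[
 \cS_z=R_0(z)\gamma^t:\cH_K\to L^2(\R^d),\qquad Q_z=\gamma R_0(z)\gamma^t:\cH_K\to\cH_K' .
\]

\begin{lemma}\label{Qinv}
The operator $Q_z$ is invertible for $z\in\C_+$, we have $\|Q_{i\kappa}^{-1}\|\leq1+\kappa^2$, and
\begin{equation}\label{krein}
 R_K(z)-R_0(z)=-\cS_zQ_z^{-1}\cS_z^t .
\end{equation}
\end{lemma}

\begin{proof}
We have $(Q_z\phi,\bar\phi)=(2\pi)^{-d}\int|\hat\phi(\xi)|^2(|\xi|^2-z^2)^{-1}d\xi$, and for $\lambda\geq0$
\[
 \Re\frac{-iz}{\lambda^2-z^2}=\frac y2\big(|\lambda-z|^{-2}+|\lambda+z|^{-2}\big)\geq\frac{c_z}{1+\lambda^2}.
\]
The first two claims follow from the Lax--Milgram lemma. The function $u=R_0g-\cS_zQ_z^{-1}\gamma R_0g$ satisfies $\gamma u=0$, so it lies in $H^1_0(\R^d\setminus K)$. It solves $(\Delta-z^2)u=g$ outside $K$, hence $u=R_Kg$.
\end{proof}

Let $K\subset\Ball_r$ and put $m_\alpha=\gamma(q^\alpha)$, so that $\|m_\alpha\|\leq C^{|\alpha|+1}$. In the rest of this section constants depend only on $d$ and $r$.

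\begin{lemma}\label{Qlow}
There is $\kappa_0\in(0,\frac12)$ such that for $|z|\leq\kappa_0$
\[
 \|Q_z^{-1}\|\leq C,\qquad|(Q_z^{-1}m_0,m_0)|\leq C|z|^{2-d}w(|z|).
\]
\end{lemma}

\begin{proof}
Let $\kappa=|z|$. We expand the free Green's function at zero energy. As a map $H^{-1}_{\mathrm{comp}}\to H^1_{\mathrm{loc}}$, the difference $R_0(z)-R_0(i\kappa)$ is $o(1)$ if $d\geq3$. If $d=2$ it is $o(1)$ plus the operator with the constant, purely imaginary kernel $-\frac1{2\pi}\log(z/i\kappa)$. Thus
\[
 \Re(Q_z\phi,\bar\phi)=(Q_{i\kappa}\phi,\bar\phi)+o(1)\|\phi\|^2\geq\tfrac12\|\phi\|^2 ,
\]
which proves the first bound, and the second if $d\geq3$.

If $d=2$, the inequality $|\hat\phi(\xi)-\hat\phi(0)|\leq C|\xi|\|\phi\|$ for $|\xi|\leq1$ gives $(Q_{i\kappa}\phi,\bar\phi)\geq c|\log\kappa||\hat\phi(0)|^2-C\|\phi\|^2$. Combining the two lower bounds, we get $\Re(Q_z\phi,\bar\phi)\geq c|\log\kappa||\hat\phi(0)|^2$. For $\phi=Q_z^{-1}m_0$ the left side is at most $|\hat\phi(0)|$, and $\hat\phi(0)=(Q_z^{-1}m_0,m_0)$.
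\end{proof}

\begin{lemma}\label{lowres}
Let $0<\kappa\leq\kappa_0/4$ and $E=e^{-\Delta_0/\kappa^2}$. Then
\begin{align}
 \|E(R_K(z)-R_0(z))E\|_1&\leq C\frac{w(\kappa)}{\kappa y}\qquad\text{for }\kappa/4\leq|z|\leq4\kappa,\label{L1}\\
 \|E(R_K(i\kappa)-R_0(i\kappa))\|_1&\leq C\kappa^{-2}\big(w(\kappa)+\kappa^{d/2}|\log\kappa|\big).\label{L2}
\end{align}
Moreover $\|\cS_{i\kappa}\|\leq C(1+\kappa^{-1})$ for all $\kappa>0$.
\end{lemma}

\begin{proof}
Taylor expansion of $\hat\phi$ gives $E\cS_z=\sum_\alpha e_\alpha\otimes m_\alpha$, where
\[
 \hat e_\alpha(\xi)=\frac{(-i\xi)^\alpha}{\alpha!}\,\frac{e^{-|\xi|^2/\kappa^2}}{|\xi|^2-z^2}.
\]
Put $\rho^2=\kappa^{d-3}/y$. Then $\int e^{-|\xi|^2/\kappa^2}\big||\xi|^2-z^2\big|^{-2}d\xi\leq C\rho^2$ and $|\xi|^ne^{-|\xi|^2/2\kappa^2}\leq\kappa^n\sqrt{n!}$. Hence
\[
 \|e_0\|\leq C\rho,\qquad\|E\cS_z-e_0\otimes m_0\|_1\leq C\kappa\rho .
\]
By \eqref{krein} and Lemma \ref{Qlow}, the left side of \eqref{L1} is at most $C\rho^2(\kappa^{2-d}w(\kappa)+\kappa)$. This proves \eqref{L1}.

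Next write $\cS_{i\kappa}=e\otimes m_0+\cS'$ with $\hat e=1_{|\xi|\leq1}(|\xi|^2+\kappa^2)^{-1}$. By Plancherel's theorem, $\|e\|\leq C(\kappa^{d/2-2}+|\log\kappa|)$ and $\|\cS'\|\leq C|\log\kappa|$. Now $\rho=\kappa^{d/2-2}$, and the left side of \eqref{L2} is at most $C\rho\,(\kappa^{2-d}w(\kappa)\|e\|+\|\cS'\|)$. This gives \eqref{L2}. The last claim follows from the same splitting for small $\kappa$ and is clear otherwise.
\end{proof}

\section{The multi-component setting}\label{multi}

For a configuration we have $\cH_K=\bigoplus_j\cH_{K_j}$, and we write $Q_z=\tQ_z+\cT_z$ with $\tQ_z$ diagonal and $\cT_z$ off-diagonal. The diagonal blocks are the single layer operators of the $K_j$. Let $R_\rel(z)=D_f$ for $f(\lambda)=(\lambda^2-z^2)^{-1}$. By \eqref{krein},
\begin{equation}\label{Rrel}
 R_\rel(z)=-\cS_z(Q_z^{-1}-\tQ_z^{-1})\cS_z^t=\cS_z\tQ_z^{-1}\cT_zQ_z^{-1}\cS_z^t .
\end{equation}
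The next proposition is proved as in \cite{HSW}.

\begin{proposition}\label{Xi}
The operators $\cT_z$ and $R_\rel(z)$ are trace-class. The function $\Xi(z)=\log\det(\tQ_z^{-1}Q_z)$, normalised by $\Xi(i\infty)=0$, is holomorphic in $\C_+$, and $\Tr R_\rel(z)=-\Xi'(z)/2z$. For $\delta'<\delta_K$,
\begin{equation}\label{Rbound}
 \|R_\rel(i\kappa)\|_1\leq C\kappa^{-2}(1+|\log\kappa|)e^{-\delta'\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\chi_j\in C_c^\infty$ equal to one near $K_j$, with supports at mutual distance greater than some $\delta''\in(\delta',\delta_K)$. The blocks of $\cT_z$ are restrictions of the operators $\chi_jR_0(z)\chi_k$, $j\neq k$. These have smooth compactly supported kernels, and for $z=i\kappa$ each derivative of the kernel is $O((1+|\log\kappa|)e^{-\delta''\kappa})$. So $\cT_z$ is trace-class, and \eqref{Rbound} follows from \eqref{Rrel} and Lemmas \ref{Qinv} and \ref{lowres}. The determinant has no zeros and tends to one as $z\to i\infty$. Since $\tQ_z^{-1}\cT_z'$ is off-diagonal and $Q_z'=2z\cS_z^t\cS_z$,
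\[
 \Xi'=\Tr(Q_z^{-1}Q_z'-\tQ_z^{-1}\tQ_z')=\Tr\big((Q_z^{-1}-\tQ_z^{-1})Q_z'\big)=-2z\Tr R_\rel(z).\qedhere
\]
\end{proof}

The following is a form of the finite propagation principle used in \cite{FS} for smooth obstacles.

\begin{corollary}\label{vanish}
If $f\in\cE_T$ and $T<\delta_K$, then $D_f=0$ on $C_c^\infty(\R^d\setminus\partial K)$. If $f$ is also bounded, then $D_f=0$ on $L^2(\R^d)$.
\end{corollary}

\begin{proof}
By \eqref{res} and \eqref{Rbound}, the Laplace transform of the bounded function $t\mapsto D_{\cos(t\,\cdot)}$ is $O(e^{-\delta'\kappa})$ as $\kappa\to+\infty$. The Phragm\'en--Lindel\"of and Paley--Wiener theorems imply that $D_{\cos(t\,\cdot)}=0$ for $|t|<\delta_K$. This proves the claim for Schwartz functions $f$. In general, multiply $f$ by $\psi(\eps\,\cdot)$, where $\psi\in\cE_1$ is a Schwartz function with $\psi(0)=1$, and let $\eps\to0$.
\end{proof}

We shall use the standard bound $\|\chi R_0(z)\chi\|\leq C/|z|$ for $\chi\in C_c^\infty$ and $|z|\geq x_0>0$. Since $R_0R_0^*=\Im R_0/\Im z^2$, it implies that for $|x|\geq x_0$
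\begin{equation}\label{free}
 \|\chi R_0(z)\chi\|\leq C|x|^{-1},\qquad\|\chi R_0(z)\|\leq C|x|^{-1}y^{-1/2}.
\end{equation}
We also use the interior elliptic estimate
\begin{equation}\label{cacc}
 \|[\Delta,\chi]u\|\leq C\big(|x|\,\|\tilde\chi u\|+|x|^{-1}\|g\|\big),\qquad |x|\geq x_0,\ y\leq1 .
\end{equation}
Here $(\Delta-z^2)u=g$ near $\supp\nabla\chi$, and $\tilde\chi=1$ near $\supp\chi$.

\begin{proposition}\label{epsbound}
Let $0<\eps<1$, $|x|\geq x_0$ and $y\leq1$. Then $\|R_\rel(z)\|_1\leq C|x|^{d-2}y^{-1-\eps}$.
\end{proposition}

\begin{proof}
By complex conjugation we may assume $x>0$. Let $Q_z^{-1}\cS_z^tg=\sum\phi_k$ with $\phi_k\in\cH_{K_k}$, and let $u=(R_0-R_K)g=\sum\cS_z\phi_k$. With $\chi_j$ as above, $\cS_z\phi_k=\chi_ku-R_0[\Delta,\chi_k]u$. If $v$ solves the homogeneous equation near $\supp\chi_j$, then $\chi_jv=R_0[\Delta,\chi_j]v$. Hence \eqref{Rrel} and \eqref{krein} give
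\[
 R_\rel=-\sum_{j\neq k}(R_0-R_{K_j})\,M_{jk}\,(R_0-R_K),\qquad M_{jk}=[\Delta,\chi_j]R_0[\Delta,\chi_k].
\]
The function $v=R_0[\Delta,\chi_k]g$ has local $L^2$ norm $O(\|g\|)$ by \eqref{free} and the transpose of \eqref{cacc}. It solves the homogeneous equation near $\supp\chi_j$. Thus $(\Delta-z^2)^nM_{jk}g=\operatorname{ad}_\Delta^{n+1}(\chi_j)v$ has norm at most $C_nx^{n+1}\|g\|$.

Let $P^2$ be the Dirichlet Laplacian of a ball containing all the $\supp\chi_j$. It follows that $\|(1+|P-x|)^nM_{jk}\|\leq C_nx$. The operator $P$ has $O((1+\lambda)^{d-1})$ eigenvalues in $[\lambda,\lambda+1]$. Taking $n\eps>d$, we see that the singular values satisfy $\sum_ls_l(M_{jk})^\eps\leq Cx^{\eps+d-1}$. By \eqref{res},
\[
 \|R_\rel\|_1\leq\|R_\rel\|^{1-\eps}\sum_ls_l(R_\rel)^\eps\leq C(xy)^{\eps-1}(xy)^{-2\eps}x^{\eps+d-1}.\qedhere
\]
\end{proof}

\section{Trace norm estimates}\label{est}

In this section $K\subset\Ball_r$ is one compact set. We put $p=d-1$ if $K$ is smooth and $p=d$ otherwise.

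\begin{proposition}\label{lowprop}
Let $g\in B^1$ be even, supported in $[-2,2]$ and constant on $[-\frac12,\frac12]$. For $\kappa\leq\kappa_0/4$,
\[
 \|g(P_K/\kappa)-g(P_0/\kappa)\|_1\leq C\big(w(\kappa)\|g\|_{B^1}+\kappa^{d/2}|\log\kappa|\,\|g\|_{L^\infty}\big).
\]
\end{proposition}

\begin{proof}
Let $E_K=e^{-P_K^2/\kappa^2}$, $X=E-E_K$ and $r_K(\zeta)=(P_K^2-\zeta)^{-1}$. With $\zeta_1=-\kappa^2$, the resolvent identity gives
\[
 r_0(\zeta)-r_K(\zeta)=\big(1+(\zeta-\zeta_1)r_0(\zeta)\big)\big(r_0(\zeta_1)-r_K(\zeta_1)\big)\big(1+(\zeta-\zeta_1)r_K(\zeta)\big).
\]
The outer factors are uniformly bounded on the rays $\zeta_1+e^{\pm i\pi/4}\R_+$, and the first commutes with $E$. Integrating against $e^{-\zeta/\kappa^2}$ and using \eqref{L2}, we get $\|EX\|_1\leq C(w(\kappa)+\kappa^{d/2}|\log\kappa|)$. The kernel of $X$ lies between zero and the kernel of $E$, so $\|X\|_2^2\leq\Tr(EX)$. Since $E^2-E_K^2=EX+XE-X^2$,
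\[
 \|E^2-E_K^2\|_1\leq C\big(w(\kappa)+\kappa^{d/2}|\log\kappa|\big).
\]

Put $h=e^{4\lambda^2}g$ and $h_K=h(P_K/\kappa)$. Then
\[
 g(P_K/\kappa)-g(P_0/\kappa)=\big(E_K^2h_KE_K^2-E^2h_KE^2\big)+E^2(h_K-h_0)E^2 .
\]
The first term is controlled by the previous estimate. For the second, represent $h$ as in \eqref{dynkin} with a measure of mass at most $C\|g\|_{B^1}$ supported in $\frac14\leq|z|\leq4$. This is possible because $h$ is the sum of a function supported in $\frac12\leq|\lambda|\leq2$ and a multiple of a fixed $C_c^\infty$ function that is holomorphic near $[-\frac12,\frac12]$. Then $h_K-h_0=\int yz\kappa^2(R_K-R_0)(\kappa z)\,d\mu(z)$, and \eqref{L1} applies.
\end{proof}

Fix $L=r+2$. Let $\lambda_n^2$ be the eigenvalues of the Dirichlet Laplacian $\Delta^\sharp$ of $\Ball_L\setminus K$. Then
\begin{equation}\label{count}
 \#\{n:|\lambda_n-x|\leq1\}\leq C(1+|x|)^p .
\end{equation}
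For $p=d$ this follows from domain monotonicity. For smooth $K$ it follows from Weyl's law with sharp remainder \cite[Section 17.5]{Ho}. Put $\psi_x(\lambda)=(1+\big||\lambda|-|x|\big|)^{-d-1}$.

\begin{lemma}\label{highres}
Let $x_0>0$. For $|x|\geq x_0$ and $y\leq1$,
\[
 \|\psi_x(P_0)(R_K(z)-R_0(z))\|_1\leq C|x|^{p-1}/y .
\]
\end{lemma}

\begin{proof}
We may assume $x>0$. The idea is that a non-trapping estimate holds on a subspace of codimension $O(x^p)$. Choose $\chi_0,\chi_1,\chi_2\in C_c^\infty(\Ball_L)$ with values in $[0,1]$, such that $\chi_0=1$ near $K$ and $\chi_{j+1}=1$ near $\supp\chi_j$. Let $\Pi$ be the spectral projection of $\Delta^\sharp$ for $|\lambda_n-x|\leq\Lambda$, where $\Lambda\geq1$ will be fixed below. The space $V=\ker(\Pi\chi_1R_K(z))$ has codimension at most $C_\Lambda x^p$. By \eqref{res}, the restriction of $R_K-R_0$ to $V^\perp$ has trace norm at most $C_\Lambda x^{p-1}/y$.

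Let $g\in V$ and $u=R_Kg$. On $\Ball_L\setminus K$ we have $(\Delta^\sharp-z^2)\chi_1u=\chi_1g+[\Delta,\chi_1]u$. Since $\Pi\chi_1u=0$, and $|\lambda_n^2-z^2|\geq\Lambda x$ for the remaining eigenvalues, \eqref{cacc} gives
\[
 \Lambda x\|\chi_1u\|\leq C(\|g\|+x\|\chi_2u\|).
\]
On the other hand,
\begin{equation}\label{ext}
 (1-\chi_0)u=R_0\big((1-\chi_0)g-[\Delta,\chi_0]u\big),
\end{equation}
so \eqref{free} and \eqref{cacc} give
\[
 \|\chi_2u\|\leq C\|\chi_1u\|+Cx^{-1}y^{-1/2}\|g\| .
\]
The constants in these two inequalities do not depend on $\Lambda$. Fixing $\Lambda$ large, we obtain
\[
 \|\chi_1u\|\leq Cx^{-1}y^{-1/2}\|g\|,\qquad\|[\Delta,\chi_0]u\|\leq Cy^{-1/2}\|g\| .
\]

By \eqref{ext},
\[
 (R_K-R_0)g=\chi_1\cdot\chi_0u-R_0\chi_1\cdot(\chi_0g+[\Delta,\chi_0]u).
\]
The Birman--Solomyak inequality \cite[Theorem 4.5]{Si} bounds $\|F(-i\nabla)\chi_1\|_1$ by a constant times the sum of the $L^2$ norms of $F$ over the unit lattice cubes. On each cube $\int\big||\xi|^2-z^2\big|^{-2}d\xi\leq Cx^{-2}y^{-1}$. Hence
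\[
 \|\psi_x(P_0)\chi_1\|_1\leq Cx^{d-1},\qquad\|\psi_x(P_0)R_0\chi_1\|_1\leq Cx^{d-2}y^{-1/2}.
\]
So the restriction of $\psi_x(P_0)(R_K-R_0)$ to $V$ has trace norm at most $Cx^{d-2}/y$.
\end{proof}

\begin{proposition}\label{highprop}
Let $x\geq x_0>0$, and let $g\in B^1$ be even and supported in $x\leq|\lambda|\leq x+2$. Then $\|g(P_K)-g(P_0)\|_1\leq Cx^p\|g\|_{B^1}$.
\end{proposition}

\begin{proof}
Fix a Schwartz function $\beta\geq0$ with $\beta\geq1$ on $[0,2]$ and $\supp\hat\beta\subset[-1,1]$. Put $\beta_x(\lambda)=\beta(\lambda-x)+\beta(-\lambda-x)$ and $h=g/\beta_x$, so that $\|h\|_{B^1}\leq C\|g\|_{B^1}$. Then
\[
 g(P_K)-g(P_0)=\big(\beta_x(P_K)-\beta_x(P_0)\big)h(P_K)+\beta_x(P_0)\big(h(P_K)-h(P_0)\big).
\]
Corollary \ref{vanish}, applied to the two obstacles $K$ and $\partial\Ball_L$, gives
\[
 \beta_x(P_K)-\beta_x(P_0)=\beta_x(P_{K\cup\partial\Ball_L})-\beta_x(P_{\partial\Ball_L}).
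\]
The parts acting outside $\Ball_L$ cancel, so the trace norm is $O(x^p)$ by \eqref{count}. For the second term use \eqref{dynkin} and Lemma \ref{highres}, noting that $\beta_x\leq C\psi_{x'}$ when $\big||x'|-x\big|\leq3$.
\end{proof}

\begin{theorem}\label{suff}
If $f\in\cB^1_p$, then $f(P_K)-f(P_0)$ extends from $L^1\cap L^2$ to a trace-class operator. There is a function $\xi_K$ with $|\xi_K|\leq C(w+\lambda^d)$ such that \eqref{BK} holds for all $f\in\cB^1_d$.
\end{theorem}

\begin{proof}
Let $\vartheta\in C_c^\infty((-2,2))$ be even with $\vartheta=1$ on $[-1,1]$, and put $\vartheta_k=\vartheta(2^k\,\cdot)$. Fix $k_0$ with $2^{-k_0}\leq\kappa_0/4$. Put $c_k=f(2^{-k})$ for $k\geq k_0$ and $c_{k_0-1}=0$, and define
\[
 g_k=(\vartheta_0-\vartheta_1)\big(f(2^{-k}\,\cdot)-c_k\big)+(c_k-c_{k-1})\vartheta_0 .
\]
Then $\|g_k\|_{B^1}\leq C[f]_k$ for $k>k_0$, and $\|g_k\|_{L^\infty}\leq C2^{ka}$. Moreover
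\[
 \sum_{k=k_0}^ng_k(2^k\,\cdot)=(\vartheta_{k_0}-\vartheta_{n+1})f+c_n\vartheta_{n+1},
\]
which is bounded by $C\lambda^{-a}$ and converges to $\vartheta_{k_0}f$ on $(0,\infty)$.

By a uniform partition of unity, $(1-\vartheta_{k_0})f=\sum_nh_n$. Here $h_n$ is even and supported in $x_n\leq|\lambda|\leq x_n+2$, with $x_n\geq2^{-k_0}$ and $\sum x_n^p\|h_n\|_{B^1}<\infty$. Thus
\begin{equation}\label{decomp}
 f=\sum_kg_k(2^k\,\cdot)+\sum_nh_n .
\end{equation}
The corresponding series of operators converges strongly on $L^1\cap L^2$. By Propositions \ref{lowprop} and \ref{highprop} and $a<d/2$, it converges absolutely in trace norm. This proves the first claim. It also shows that $\tau_K(f)=\Tr(f(P_K)-f(P_0))$ is continuous on even Schwartz functions.

Define a distribution on $(0,\infty)$ by $\langle\xi_K,\phi\rangle=\tau_K(f)$, where $f(\lambda)=\int_{|\lambda|}^\infty\phi$. For large $\ell$, split $f$ into a Schwartz function in $\cE_{\ell/2}$ and a remainder that is $O(\ell^{-\infty})$ in the Schwartz topology. Corollary \ref{vanish} and the bound $C(\ell\lambda)^d$ on the eigenvalue counting functions give
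\[
 \tau_K(f)=\lim_{\ell\to\infty}\Tr\big(f(P_{K\cup\partial\Ball_\ell})-f(P_{\partial\Ball_\ell})\big).
\]
If $\phi\geq0$, the min-max principle yields $\tau_{\overline{\Ball_r}}(f)\leq\tau_K(f)\leq0$. Hence $\xi_{\overline{\Ball_r}}\leq\xi_K\leq0$. The left side is the scattering phase of a ball, which is $O(w+\lambda^d)$; see \cite{JK} and \cite[Section 1]{HSW}.

Formula \eqref{BK} holds by definition for even $f\in C_c^\infty$ that are constant near zero. By Proposition \ref{highprop} and density, it holds for each term in \eqref{decomp}. Since $B^1\subset W^{1,1}$, the derivatives of these terms are absolutely summable in $L^1((w+\lambda^p)\,d\lambda)$ when $f\in\cB^1_p$. For $f\in\cB^1_d$ we may therefore sum the formulas.
\end{proof}

\section{The scattering amplitude and Hankel forms}\label{hankel}

For $K\subset\Ball_r$ and $z\in\C_+$, let $\bA_K(z)$ be the operator on $L^2(\sph)$ with the smooth kernel
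\[
 \bA_K(z;\theta,\theta')=-i\pi(2\pi)^{-d}z^{d-2}\big(Q_z^{-1}\gamma e^{izq\cdot\theta'},\gamma e^{-izq\cdot\theta}\big).
\]
This is the scattering amplitude. Translating $K$ by $q_0$ replaces it by $e^{-izq_0\cdot\theta}\bA_K(z)e^{izq_0\cdot\theta}$, and scaling gives $\bA_K(z)=\bA_{K/r}(rz)$.

Let $H^2$ and $H^\infty$ be the Hardy spaces of $\C_+$. Let $\cA$ be the space of holomorphic functions on $\C_+$ that are $O((1+|z|)^{-n})$ for all $n$. Let $\cA_0$ consist of those that have this property in some half plane $\Im z>-\eps$ and vanish to order $3d$ at zero. Every $h\in\cA$ is the limit of the functions $h(z+i\eps)(z/(z+i\eps))^{3d}\in\cA_0$, almost everywhere on $\R$ and with a rapidly decreasing majorant. Both spaces are dense in $H^2$.

For $h\in\cA_0$ and $\Phi\in C^\infty(\sph)$ put
\[
 U_\pm(h\otimes\Phi)(q)=\int_\R\int_\sph e^{i\lambda(r\pm q\cdot\theta)}\lambda^{\frac{d-1}2}h(\lambda)\Phi(\theta)\,d\theta\,d\lambda,
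\]
with the branch of the power that is holomorphic in $\C_+$. These are the incoming and outgoing states of Lax and Phillips \cite{LP}. By Plancherel's theorem, $U_\pm$ extend to maps $H^2\otimes L^2(\sph)\to L^2(\R^d)$ with norm bounded independently of $r$.

\begin{lemma}\label{ident}
Let $u=U_+(h_1\otimes\Phi)$ and $v=U_-(h_2\otimes\Psi)$, and put
\[
 F(z)=e^{2irz}h_1(z)h_2(z)(\bA_K(z)\Phi,\Psi).
\]
There is a constant $c\neq0$, depending only on $d$, such that
\begin{equation}\label{id1}
 \big((R_K(z)-R_0(z))u,v\big)=c\,z^{-1}F(z)
\end{equation}
for all $h_1,h_2\in H^2$. Consequently $\|\bA_K(z)\|\leq Ce^{2ry}$, with $C$ depending only on $d$. If $h_1,h_2\in\cA_0$, the functions $\Phi,\Psi$ are smooth and $f$ is admissible, then
\begin{equation}\label{id2}
 \big((f(P_K)-f(P_0))u,v\big)=\frac c{\pi i}\int_\R f(\lambda)F(\lambda)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_1,h_2\in\cA_0$ and $|q|<r$. Closing the contour in $\C_+$ gives $u(q)=0$ and
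\[
 R_0(z)u(q)=\frac{\pi i}z\,z^{\frac{d-1}2}e^{irz}h_1(z)\int_\sph e^{izq\cdot\theta}\Phi(\theta)\,d\theta ,
\]
and similarly for $v$. Now \eqref{krein} gives \eqref{id1}, which extends by continuity. For the norm bound take $h_1=h_2=\sqrt y/(\lambda-\bar z)$ and use \eqref{res}.

For $h_1\in\cA_0$ and smooth $\Phi$, the Fourier transform of $u$ has $d+1$ continuous and rapidly decreasing derivatives. So $u\in L^1\cap H^n$ for all $n$, and \eqref{dom} applies. Let $\nu$ be the difference of the spectral measures of $P_K$ and $P_0$ for the pair $u,v$, and let $\check\nu$ be its reflection. By \eqref{id1}, $\int(\lambda-z)^{-1}d(\nu+\check\nu)=2cF(z)$ in $\C_+$, and this Cauchy transform is odd in $z$. As $F\in H^\infty$, Stieltjes inversion gives $\nu+\check\nu=\frac c{\pi i}(F(\lambda)+F(-\lambda))\,d\lambda$. This proves \eqref{id2}.
\end{proof}

\begin{lemma}\label{amp}
With constants $C$ and $\kappa_0$ depending only on $d$,
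\begin{align}
 \|\bA_K(z)\|_1&\leq Cw(r|z|)&&\text{if }r|z|\leq\kappa_0,\label{A1}\\
 |\Tr\bA_K(z)|&\leq C(r|z|)^{d-1}&&\text{if }ry\geq1.\label{A2}
\end{align}
If $K$ is smooth, then also
\begin{equation}\label{A3}
 \|\bA_K(z)\|_1\leq C_K\,w(|z|)\qquad\text{if }y\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
For the first two bounds we may take $r=1$. Taylor expansion of the exponentials and Lemma \ref{Qlow} give, in trace norm,
\begin{equation}\label{Alow}
 \bA_K(z)=-i\pi(2\pi)^{-d}z^{d-2}\big((Q_z^{-1}m_0,m_0)\,1\otimes1+O(|z|)\big),
\end{equation}
which implies \eqref{A1}.

The proof of \eqref{A2} is in the spirit of the cross section bounds of Enss and Simon \cite{ES}. Let $\chi\in C_c^\infty(\Ball_2)$ equal one on $\Ball_1$, and put
\[
 g_\pm=(\Delta-z^2)(\chi e^{\pm izq\cdot\theta})=e^{\pm izq\cdot\theta}v_\pm,\qquad\|v_\pm\|\leq C|z| .
\]
By \eqref{krein}, $(Q_z^{-1}\gamma e^{izq\cdot\theta},\gamma e^{-izq\cdot\theta})=((R_0-R_K)g_+,g_-)$. The entire function
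\[
 \zeta\mapsto\big(\cos(tP_K)e^{i\zeta q\cdot\theta}v_+,e^{-i\zeta q\cdot\theta}v_-\big)
\]
is bounded by $\|v_+\|\|v_-\|$ on $\R$. By finite propagation speed it has exponential type at most $\min(t,4)$. So its modulus at $\zeta=z$ is at most $C|z|^2e^{y\min(t,4)}$, and the same holds for $P_0$. By \eqref{res}, $|((R_0-R_K)g_+,g_-)|\leq C|z|$ for $y\geq1$. Integration over $\theta$ gives \eqref{A2}.

It suffices to prove \eqref{A3} for $|x|\geq x_0$, because the rest of the strip is covered by \eqref{A1} and a compact subset of $\C_+$. In \eqref{id1} take $h_1=\sqrt y/(\lambda-\bar z)$ and $h_2=(\lambda-x+i)^{-d-1}h_1$. Then $|h_1(z)h_2(z)|\asymp1/y$. The map $\Psi\mapsto U_-(h_2\otimes\Psi)$ equals $\psi_x(P_0)$ times a uniformly bounded operator. Lemma \ref{highres} with $p=d-1$ now gives $\|\bA_K(z)\|_1\leq C|x|^{d-1}$.
\end{proof}

For smooth $K$ it follows that $\bA_K$ has boundary values in trace norm almost everywhere on $\R$, since the trace class is a separable dual space.

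Let $Y_n$ be a real orthonormal basis of spherical harmonics, of degrees $l_n$. For the unit sphere $S$ we have $\bA_S(z)Y_n=a_{l_n}(z)Y_n$. Put $\sigma_0=\Tr\bA_S$. We prove in Appendix \ref{appA} that
\begin{equation}\label{sphere}
 |\sigma_0(z)|\asymp w(|z|)\ \text{ on }\C_+,\qquad\sum_n(|\lambda|+l_n)|a_{l_n}(\lambda)|\leq C|\lambda|w(|\lambda|)\ \text{ on }\R\setminus\{0\}.
\end{equation}

Fix an admissible $f$. Then $fw$ is integrable near zero and polynomially bounded at infinity. We call a holomorphic function $\sigma$ on $\C_+$ \emph{good} if $|\sigma(z)|\leq Cw(|z|)$ and the form
\[
 (h_1,h_2)\mapsto\int_\R f\sigma h_1h_2\,d\lambda,\qquad h_1,h_2\in\cA,
\]
extends to a trace-class form on $H^2$. By dominated convergence it is enough to check this on $\cA_0$. The good functions form a module over $H^\infty$.

\begin{proposition}\label{good}
Suppose that $f$ satisfies (2) of Theorem \ref{main}, or that $f(P_K)-f(P_0)$ is trace-class for the closed unit ball. Then $e^{2irz}\sigma_0$ is good for some $r$.
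\end{proposition}

\begin{proof}
Assume (2). For large $r$, let the $K_j$ be the unit spheres centred at the points $q_j$ of $(\delta+3)\mathbb Z^d\cap\Ball_{r-2}$. Their number satisfies $N\geq c_\delta r^d$. Put $\bA_\rel=\bA_K-\sum_j\bA_{K_j}$. For $\Lambda\geq1$ define
\[
 \bB(z)Y_n=b_{l_n}(z)Y_n,\qquad b_l(z)=\Big(\frac{\Lambda rz}{\Lambda rz+il}\Big)^d .
\]
On $\overline{\C_+}\setminus\{0\}$ we have
\begin{equation}\label{Bb}
 |b_l|\leq1,\qquad|1-b_l|\leq\frac{dl}{\Lambda r|z|},\qquad\|\bB(z)\|_1\leq C(1+\Lambda r|z|)^{d-1}.
\end{equation}
Let $\sigma_1=\Tr\bA_\rel$ and $\sigma_2=\Tr(\bB\bA_\rel)$. By Lemmas \ref{ident} and \ref{amp}, both $\sigma_1$ and $e^{2irz}\sigma_2$ are $O(w(|z|))$ on $\C_+$, with constants depending on the configuration.

\emph{Step 1: $e^{2irz}\sigma_1$ and $e^{2irz}\sigma_2$ are good.}
By \eqref{dom}, the trace-class extension of $D_f$ agrees with $D_f$ on the vectors in \eqref{id2}. Hence the forms
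\[
 \Gamma_n(h_1,h_2)=\big(D_fU_+(h_1\otimes Y_n),U_-(h_2\otimes Y_n)\big)=\frac c{\pi i}\int fe^{2ir\lambda}h_1h_2\,(\bA_\rel Y_n,Y_n)\,d\lambda
\]
are the diagonal blocks of a trace-class form, and $\sum\|\Gamma_n\|_1<\infty$. Summing $\Gamma_n(h_1,h_2)$, respectively $\Gamma_n(b_{l_n}h_1,h_2)$, over $n$ proves the claim. The sum and the integral may be exchanged by \eqref{A3}.

\emph{Step 2: lower bounds.}
In this step constants do not depend on $r$ or $\Lambda$. Note that $|z|^{d-1}\leq Cw(|z|)$. We have $\sigma_1=\Tr\bA_K-N\sigma_0$, so \eqref{A2} and \eqref{sphere} give
\begin{equation}\label{s1}
 |\sigma_1/\sigma_0|\geq N-Cr^{d-1}\qquad\text{for }y\geq1/r .
\end{equation}
On the real axis,
\[
 \sigma_2+N\sigma_0=\Tr(\bB\bA_K)+\sum_j\Tr\big((1-\bB)\bA_{K_j}\big).
\]
The first term is at most $C(\Lambda r)^{d-1}w(|\lambda|)$ in modulus. For $r|\lambda|\geq\kappa_0$ this follows from \eqref{Bb} and $\|\bA_K(\lambda)\|\leq C$. For $r|\lambda|\leq\kappa_0$ it follows from \eqref{A1} and $w(r|\lambda|)\leq r^{d-1}w(|\lambda|)$.

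By \eqref{Bb}, $\|(1-\bB)\Phi\|\leq d(\Lambda r|\lambda|)^{-1}\|\nabla\Phi\|$. Hence, using \eqref{sphere},
\[
 \big|\Tr\big((1-\bB)\bA_{K_j}\big)\big|\leq\sum_n|a_{l_n}|\,\|(1-\bB)e^{-i\lambda q_j\cdot\theta}Y_n\|\leq C\sum_n|a_{l_n}|\frac{r|\lambda|+l_n}{\Lambda r|\lambda|}\leq\frac C\Lambda\,w(|\lambda|).
\]
Choose first $\Lambda$ and then $r$ so large that $|\sigma_2/\sigma_0+N|\leq N/20$ on $\R$ and the right side of \eqref{s1} is at least $N/2$. The function $e^{2irz}(\sigma_2/\sigma_0+N)$ belongs to $H^\infty$, so it is bounded by $N/20$ in $\C_+$. Therefore
\[
 |e^{2irz}\sigma_2/\sigma_0|\geq(e^{-2}-\tfrac1{20})N>0\qquad\text{for }y\leq1/r .
\]

\emph{Step 3.}
By the corona theorem there are $\phi_1,\phi_2\in H^\infty$ with $\phi_1\sigma_1+\phi_2e^{2irz}\sigma_2=\sigma_0$. Multiplying by $e^{2irz}$ and using Step 1, we see that $e^{2irz}\sigma_0$ is good.

For the closed unit ball, $\bA_K=\bA_S$ by \eqref{id1}. The argument of Step 1 with $r=2$ then gives the claim directly.
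\end{proof}

\begin{proposition}\label{structure}
If $e^{2irz}\sigma_0$ is good, then $f\in\cB+\cE_{2r+2}$.
\end{proposition}

\begin{proof}
By Theorem \ref{CR} there is a finite measure $\mu$ on $\C_+$ such that
\[
 \int fe^{2ir\lambda}\sigma_0h\,d\lambda=\int y\,h(z)\,d\mu(z),\qquad h\in\cA .
\]
Here we let the second argument of the form tend boundedly to one. Put $g=\lambda^{d-2}f$ and $\tau(z)=z^{d-2}/\sigma_0(z)$, so that $|\tau|\asymp|z|^{d-2}/w(|z|)$. For $\phi\in C_c^\infty((2r,\infty))$ insert
\[
 h(z)=\tau(z)\frac z{z+i\eps}\int e^{i(t-2r)z}\phi(t)\,dt
\]
and let $\eps\to0$. We obtain, as distributions on $t>2r$,
\begin{equation}\label{FT}
 \int g(\lambda)e^{it\lambda}d\lambda=\int y\,\tau(z)e^{i(t-2r)z}\,d\mu(z).
\end{equation}

Let $\eta$ be smooth, with $\eta=0$ for $t\leq2r+1$ and $\eta=1$ for $t\geq2r+2$. Put
\[
 g_z(\lambda)=\frac y{2\pi}\int\eta(t)e^{i(t-2r)z-it\lambda}dt=\frac y{2\pi i(\lambda-z)}\int\eta'(t)e^{i(t-2r)z-it\lambda}dt
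\]
and $G_z(\lambda)=g_z(\lambda)+(-1)^dg_z(-\lambda)$. Integration by parts gives, for all $j$ and $n$,
\begin{equation}\label{atom}
 |g_z^{(j)}(\lambda)|\leq C_{j,n}\,y\,|\lambda-z|^{-1-j}(1+|\lambda-z|)^{-n}.
\end{equation}
The function $g$ has parity $(-1)^d$. By \eqref{FT}, the Fourier transform of $g-\int\tau(z)G_z\,d\mu(z)$ is therefore supported in $[-2r-2,2r+2]$.

Subtract from this entire function a Schwartz function $\psi$ with the same parity and the same restriction on the Fourier transform, chosen so that the difference is divisible by $\lambda^{d-2}$. This gives $f=f_1+f_0$ with $f_0\in\cE_{2r+2}$ and
\[
 G:=\lambda^{d-2}f_1=\psi+\int\tau(z)G_z\,d\mu(z).
\]
The function $f_1$ is admissible, and it remains to show that $f_1\in\cB$.

By \eqref{atom} and \eqref{crit}, $\|\lambda\varphi_\infty G_z\|_{B^1}\leq C|z|$ if $|z|\geq\frac14$. If $|z|\leq\frac14$, even the $W^{2,1}$ norm is $O(y)$. Since $z\tau(z)$ is bounded, $\lambda^{d-1}\varphi_\infty f_1\in B^1$.

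Next, \eqref{atom} implies
\begin{equation}\label{dy}
 [G_z]_k\leq C\min\big(2^k|z|,(2^k|z|)^{-1}\big).
\end{equation}
Indeed, if $2^k|z|\leq\frac18$, then $|\lambda^jG_z^{(j)}|\leq C2^ky$ for $2^k\lambda\in\supp\varphi$ and $j\leq2$. If $2^k|z|\geq8$, then $|\lambda^jG_z^{(j)}|\leq C(2^k|z|)^{-j}$ there for $j=1,2$. The intermediate case follows from \eqref{crit} after rescaling. For odd $d$ we have $G_z(0)=0$, and $|G_z(2^{-k})|$ is also bounded by the right side of \eqref{dy}.

If $d=2$, then \eqref{dy} gives $\sum_kw(2^{-k})[G_z]_k\leq C/\log(e+|z|^{-1})$. The product of this with $|\tau(z)|$ is bounded, so $f_1=G$ satisfies \eqref{low}. If $d\geq3$, then $\tau$ is bounded, so $\sum_k[G]_k<\infty$. Moreover
\[
 w(2^{-k})[f_1]_k\leq C\big([G]_k+|G(2^{-k})|\big).
\]
For odd $d$ the last term is summable by the remark after \eqref{dy}. For even $d\geq4$ it is summable because $G=O(\lambda^{d-2-a})$ and $a<d/2\leq d-2$.
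\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{rough}]
By Corollary \ref{vanish}, $D_f=D_{f_1}$ on $C_c^\infty(\R^d\setminus\partial K)$. Two choices of $f_1$ differ by a bounded element of some $\cE_T$ with $T<\delta_K$, so the closure of $D_{f_1}$ does not depend on the choice. In cases (a) and (b) it is trace-class by Theorem \ref{suff}.

In case (c) we may assume $\eps<1$. Since $\vartheta f_1\in\cB^1_d$, it suffices to treat $(1-\vartheta)f_1=\sum h_n$, with $h_n$ as in \eqref{decomp} and $\sum x_n^{d-1}\|h_n\|_{B^{1+\eps}}<\infty$. By \eqref{dynkin} and Proposition \ref{epsbound}, $\|D_{h_n}\|_1\leq Cx_n^{d-1}\|h_n\|_{B^{1+\eps}}$, which is summable.

Formula \eqref{trace} in case (b) follows from Theorem \ref{suff}. For smooth obstacles, Weyl's law for the scattering phase \cite{Me,Ch,Pa} and for the bounded components of the complement gives $\xi_K=-c_d|K|\lambda^d+O(\lambda^{d-1})$. The volume terms cancel in $\xi_\rel$, so $|\xi_\rel|\leq Cw$. Formula \eqref{trace} holds for each term of \eqref{decomp}, and we may sum as before. This settles case (a).

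For the boundary values of $\Xi$ we follow \cite{FS}. Let $W(t)=\int_0^\infty\xi_\rel(\lambda)\sin(t\lambda)\,d\lambda$, which is an odd tempered distribution. If $\phi$ is a Schwartz function and $f(\lambda)=\int\phi(t)\cos(t\lambda)\,dt$, then $\Tr D_f=\langle tW,\phi\rangle$. By Corollary \ref{vanish} and oddness, $W=0$ for $|t|<\delta_K$. In the integral \eqref{res} for $R_\rel$ we may insert a cutoff that vanishes near $t=0$. Thus $\Tr R_\rel(z)=\frac iz\int_0^\infty te^{izt}W(t)\,dt$. Proposition \ref{Xi} gives $\Xi(z)=-2\int_0^\infty e^{izt}W(t)\,dt$, and inversion of the sine transform gives $\Im\Xi(\lambda+i0)=-\pi\xi_\rel(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rough}(a), (3) implies (1), and (1) trivially implies (2).

Assume (2). Propositions \ref{good} and \ref{structure} give $f=f_1+f_0$ with $f_1\in\cB$ and $f_0\in\cE_{T_0}$ for some large $T_0$. By Theorem \ref{suff}, $f_0$ also satisfies (2). It remains to lower $T_0$.

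The convolution kernel $\mathsf k$ of $f_0(P_0)$ is a radial distribution with compact support. Consider two unit spheres at distance greater than $\delta$, and let $u,v\in C_c^\infty$ be supported inside the first and the second sphere, respectively. Each of $P_K$, $P_{K_1}$ and $P_{K_2}$ decouples these two balls. With $e_\xi=e^{iq\cdot\xi}$ we therefore have
\[
 \big(D_{f_0}(e_\xi u),e_{-\xi}v\big)=\big(f_0(P_0)e_\xi u,e_{-\xi}v\big)=\widehat{\rho\mathsf k}(\xi),\qquad\rho(q)=\int v(q+q')u(q')\,dq' .
\]
By the singular value decomposition and Plancherel's theorem, the left side has $L^1$ norm in $\xi$ at most $(2\pi)^d\|D_{f_0}\|_1\|u\|_{L^\infty}\|v\|_{L^\infty}$. Given $q_0$ with $|q_0|>\delta$, we can choose the spheres and $u,v$ so that $\rho(q_0)\neq0$. Hence, near every such point, $\mathsf k$ agrees with a function whose Fourier transform is integrable.

Let $T>\delta$, and let $\chi\in C_c^\infty(\Ball_T)$ be radial and equal to one near $\overline{\Ball_\delta}$. By a partition of unity, the Fourier transform $f_3(|\xi|)$ of $(1-\chi)\mathsf k$ is integrable on $\R^d$. So $\lambda^{d-1}f_3$ is integrable on $\R$ and has compactly supported Fourier transform. By Bernstein's inequality all its derivatives are integrable, and $f_3\in\cB$. Finally $(f_0-f_3)(|\xi|)$ is the Fourier transform of $\chi\mathsf k$, so $f_0-f_3\in\cE_T$. This proves (3).
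\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Sufficiency is Theorem \ref{suff}. Suppose the difference is trace-class for the closed unit ball $K$. As above, we reduce to $f=f_0\in\cE_{T_0}$. For $u\in C_c^\infty(\Ball_1)$ we have $(f_0(P_K)-f_0(P_0))u=-f_0(P_0)u$. The preceding argument now applies with arbitrary $v\in C_c^\infty(\R^d)$, and hence at every $q_0\in\R^d$. So $\hat{\mathsf k}$ is integrable and $f_0\in\cB$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Write $f=f_c+f_\infty$, where $f_c\in\cB^1_d$ has compact support and $f_\infty$ is a smooth even symbol. Outside any neighbourhood of zero, $\hat f_\infty$ agrees with a Schwartz function. Let $\phi$ be an even Schwartz function with $\hat\phi=1$ near zero and $\supp\hat\phi\subset(-\delta_K,\delta_K)$. Then $f_\infty-f_\infty*\phi$ is a Schwartz function, and Theorem \ref{rough}(b) applies with $f_2=f_\infty*\phi$.

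(2) For $f=\lambda^{2s}$ with $s\neq0$ we have $[f]_k=c_s2^{-2k\Re s}$ with $c_s>0$. So \eqref{low} holds if and only if $\Re s>1-d/2$. It is sufficient by (1). It is necessary by Theorem \ref{main}, because all elements of $\cB+\cE_T$ satisfy \eqref{low}. Holomorphy in $s$ follows from \eqref{trace}.

For $0<\Re s<1$,
\[
 \lambda^{2s}=\frac{2\sin\pi s}\pi\int_0^\infty\kappa^{2s-1}\Big(1-\frac{\kappa^2}{\lambda^2+\kappa^2}\Big)d\kappa .
\]
Apply the map $f\mapsto f-f*\phi$. It annihilates constants and sends $(\lambda^2+\kappa^2)^{-1}$ to a function bounded by $C\kappa^{-2}e^{-c\kappa}$. By Corollary \ref{vanish},
\[
 D_f=-\frac{2\sin\pi s}\pi\int_0^\infty\kappa^{2s+1}R_\rel(i\kappa)\,d\kappa ,
\]
and the integral converges in trace norm by \eqref{Rbound}. We have $\frac d{d\kappa}\Xi(i\kappa)=2\kappa\Tr R_\rel(i\kappa)$. Hence $\Xi(i\kappa)$ is $O(\log^2\kappa)$ at zero and decays exponentially at infinity. Integration by parts gives \eqref{powers}, which extends to $\Re s>0$ by analytic continuation.
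\end{proof}

\appendix

\section{Estimates for the unit sphere}\label{appA}

We prove \eqref{sphere}. Let $H_\nu=J_\nu+iY_\nu$ be the Hankel function of the first kind, where in this appendix $Y_\nu$ is the Bessel function of the second kind. Put $\nu=l+d/2-1$. On harmonics of degree $l$, the operator $Q_z$ acts as $\frac{i\pi}2J_\nu(z)H_\nu(z)$, and the expansion of plane waves gives
\[
 a_l(z)=-2J_\nu(z)/H_\nu(z).
\]
The multiplicity is comparable to $(1+l)^{d-2}$. From the kernel of $\bA_S$ we see that $|a_l(-\bar z)|=|a_l(z)|$, and that $m(z)=-z^{1-d}\sigma_0(z)$ satisfies $m(-\bar z)=\overline{m(z)}$. So on the real axis it suffices to consider $\lambda>0$.

\emph{The second estimate.}
Nicholson's formula \cite[13.73]{Wa} states that
\[
 |H_\nu(\lambda)|^2=\frac8{\pi^2}\int_0^\infty K_0(2\lambda\sinh t)\cosh(2\nu t)\,dt .
\]
For $\nu\geq\frac12$ we have $\cosh2\nu t\geq\frac12(2\sinh t)^{2\nu-1}\cosh t$, and hence $|H_\nu(\lambda)|\geq c\,\Gamma(\nu)(2/\lambda)^\nu$. Also $|J_\nu(\lambda)|\leq(\lambda/2)^\nu/\Gamma(\nu+1)$. So for $l\geq1$
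\[
 |a_l(\lambda)|\leq\min\Big(2,\frac{C(\lambda/2)^{2\nu}}{\Gamma(\nu)\Gamma(\nu+1)}\Big).
\]
Moreover $|a_0(\lambda)|\leq C\min(1,w(\lambda))$. Summation over $l$ gives the second estimate in \eqref{sphere}.

\emph{The first estimate.}
The upper bound follows from \eqref{A2} and \eqref{A3}. For the sphere,
\[
 (Q_z^{-1}m_0,m_0)=\frac{2|\sph|}{i\pi J_{d/2-1}(z)H_{d/2-1}(z)} .
\]
As $z\to0$, this tends to $(d-2)|\sph|$ if $d\geq3$ and is asymptotic to $-2\pi/\log z$ if $d=2$. By \eqref{Alow}, the lower bound holds for $|z|\leq\kappa_1$ with some $\kappa_1>0$. Also $m(z)=ic_0/z+o(1/|z|)$ at zero, with $c_0\geq0$.

Write $H_\nu(\lambda)=|H_\nu(\lambda)|e^{i\phi_\nu}$. Then $\Re m(\lambda)=2\lambda^{1-d}\sum_n\cos^2\phi_{\nu_n}$, where $\nu_n=l_n+d/2-1$. The identity $J_{\nu+1}Y_\nu-J_\nu Y_{\nu+1}=2/(\pi\lambda)$ gives
\[
 |\cos\phi_\nu|+|\cos\phi_{\nu+1}|\geq|\sin(\phi_\nu-\phi_{\nu+1})|=\frac2{\pi\lambda|H_\nu||H_{\nu+1}|}>0 .
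\]
For $\lambda>\nu\geq\frac12$ one has $|H_\nu(\lambda)|^2\leq\frac2\pi(\lambda^2-\nu^2)^{-1/2}$ \cite[13.74]{Wa}. So the right side is at least $\sqrt3/2$ for $\frac12\leq\nu\leq\frac\lambda2-1$. Thus $\Re m\geq0$ on $\R\setminus\{0\}$, and $\Re m\geq c>0$ for $|\lambda|\geq\kappa_1/2$.

The harmonic function $\Re(m-ic_0/z)$ has the same boundary values as $\Re m$. It is bounded away from the origin and is $o(1/|z|)$ at the origin. By the Phragm\'en--Lindel\"of principle, it is at least $c$ times the harmonic measure of $\{|\lambda|\geq\kappa_1/2\}$. Since $\Re(ic_0/z)\geq0$, we get $\Re m\geq c/2$ for $|z|\geq\kappa_1$. Therefore $|\sigma_0(z)|\geq\frac c2|z|^{d-1}$ there, which completes the proof.

\section{Besov spaces and Hankel forms}\label{appB}

For $1\leq s<2$ the space $B^s=B^s_{1,1}(\R)$ has the norm
\[
 \|g\|_{B^s}=\|g\|_{L^1}+\int_0^1\|g(\cdot+t)-2g+g(\cdot-t)\|_{L^1}\,\frac{dt}{t^{1+s}} .
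\]
We use the following standard facts. One has $W^{2,1}\subset B^s\subset B^1\subset W^{1,1}$. The space $C_c^\infty$ is dense in $B^s$, and functions with two bounded derivatives are multipliers. The $B^s$ norm is comparable to the sum of the norms of the pieces in a uniform smooth partition of unity. Splitting the integral at $t=y$ shows that, uniformly in $z\in\C_+$,
\begin{equation}\label{crit}
 |g^{(j)}(\lambda)|\leq y|\lambda-z|^{-1-j}(1+|\lambda-z|)^{-2}\ \text{ for }j\leq2\quad\Longrightarrow\quad\|g\|_{B^1}\leq C .
\end{equation}

The next result is Dyn'kin's theorem \cite{Dy}, as recalled in \cite[Section 2]{FP}, symmetrised under $\lambda\mapsto-\lambda$.

\begin{theorem}
Let $1\leq s<2$ and $\eps>0$. Let $g\in B^s$ be even and supported in $I\cup(-I)$, where $I$ is an interval of length at most four. There is a complex measure $\mu$ on $\C_+$, supported within distance $\eps$ of $I\cup(-I)$, such that
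\begin{equation}\label{dynkin}
 g(\lambda)=\int\frac{yz}{\lambda^2-z^2}\,d\mu(z),\qquad\int y^{1-s}\,d|\mu|\leq C_{s,\eps}\|g\|_{B^s}.
\end{equation}
\end{theorem}

Trace-class Hankel forms are described by the work of Peller and of Coifman and Rochberg; see \cite{CR,BW} and \cite[Chapter 6]{Pe}.

\begin{theorem}\label{CR}
Let $\Gamma$ be a trace-class bilinear form on $H^2(\C_+)$ such that $\Gamma(\phi h_1,h_2)=\Gamma(h_1,\phi h_2)$ for all $\phi\in H^\infty$. Then $\Gamma(h_1,h_2)=\int y\,h_1(z)h_2(z)\,d\mu(z)$ for a finite complex measure $\mu$ on $\C_+$.
\end{theorem}

Finally, Carleson's corona theorem \cite{Ca} states that if $u_1,u_2\in H^\infty$ and $|u_1|+|u_2|\geq c>0$ on $\C_+$, then $\phi_1u_1+\phi_2u_2=1$ for some $\phi_1,\phi_2\in H^\infty$.

\end{document}
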